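\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\FX}{$(\mathrm{F}_X)$}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title[Random triangular groups and uniformly convex spaces]
{Thresholds for actions of random triangular groups on uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{random group, fixed point property, uniformly convex space, spectral gap}
\subjclass[2020]{Primary: 20P05; secondary: 20F65, 46B07, 05C80}

\begin{document}

\begin{abstract}
Let $X$ be a uniformly convex Banach space and let $d_k(X)$ be the largest
Banach--Mazur distance of a $k$-dimensional subspace of $X$ from Euclidean
space. We prove that if $p\ge C\max\{d_{2n}(X),\log n\}/n^2$, where $C=C(X)$,
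then a.a.s.\ every affine isometric action of the random triangular group
$\Gamma(n,p)$ on $X$ has a fixed point. The dependence on $d_{2n}(X)$ is
optimal: for each $a>1$ we construct a uniformly convex space with
$d_k(X)=O(\log^ak)$ whose threshold has order exactly $\log^an/n^2$.
If $d_k(X)=O(k^\beta)$, then fixed points exist at all densities above
$(1+\beta)/3$, and this value is best possible up to $O(\beta^2)$.
\end{abstract}

\maketitle

\section{Introduction}

The random triangular group $\Gamma(n,p)=\langle S|R\rangle$ has $n$
generators, and each cyclically reduced word of length three belongs to $R$
independently with probability $p=p(n)$. An event holds a.a.s.\ if its
probability is $1-o(1)$ as $n\to\infty$. We speak of density $d$ when
$p=n^{3(d-1)+o(1)}$. A group has \emph{property} \FX, for a real Banach space
$X$, if all its affine isometric actions on $X$ have fixed points. For an
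infinite-dimensional Hilbert space this is Kazhdan's property (T).

\.Zuk \cite{Z} (see also \cite{KK}) proved that property (T) appears at
density $1/3$, and Antoniuk, \L uczak and \'Swi\c atkowski \cite{ALS} showed
that its threshold has order $\log n/n^2$. Dru\c tu and Mackay \cite{DM}
extended this to $L^p$-spaces, and de Laat and de la Salle \cite{LS} to every
space which is uniformly curved in the sense of Pisier. For all these spaces
$p\ge C(X)\log n/n^2$ is enough. Oppenheim \cite{O1,O2} obtained further
results for uniformly curved spaces, also in Gromov's model.

The natural class for the problem is that of all uniformly convex spaces,
and a recent example of Cheng and Wang \cite{CW} shows that it is strictly
larger. Each hyperbolic group acts properly on some $\ell^q$-space \cite{Yu},
so the space has to be fixed before $n$ tends to infinity. We show that in
this class the threshold is no longer universal, and that it is controlled by
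the \emph{Euclidean distortion}
$$d_k(X)=\sup\{d_{BM}(E,\ell_2^{\dim E}):E\subseteq X,\ \dim E\le k\}.$$
Our results are the following.

\begin{theorem}\label{th:1}
For every uniformly convex space $X$ there is $C>0$ such that if
$p\ge C\max\{d_{2n}(X),\log n\}/n^2$, then a.a.s.\ $\Gamma(n,p)$ has
property \FX.
\end{theorem}

\begin{theorem}\label{th:2}
There are absolute constants $\beta_0,C>0$ with the following property. Let
$\phi:[1,\infty)\to[1,\infty)$ be nondecreasing, with
$\phi(st)\le\phi(s)\phi(t)$ and $\phi(t)\le t^{\beta_0}$. Then there is a
uniformly convex space $X$ with $d_k(X)=O(\phi(k))$ such that a.a.s.\
$\Gamma(n,p)$ does not have property \FX\ whenever
$\Delta=C\max\{n^2p,\log n\}$ satisfies $\Delta^C\le n$ and
$\Delta\le\phi(n/\Delta^C)$.
\end{theorem}

\begin{theorem}\label{th:3}
\textup{(i)} For every $a>1$ there are a uniformly convex space $X$ with
$d_k(X)=O(\log^ak)$ and constants $c,C>0$ such that a.a.s.\ $\Gamma(n,p)$
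fails \FX\ if $p\le c\log^an/n^2$, and has \FX\ if $p\ge C\log^an/n^2$.

\textup{(ii)} There is an absolute constant $C'$ such that for every
$0<\beta\le\beta_0$ there is a uniformly convex space $X$ with
$d_k(X)=O(k^\beta)$ for which a.a.s.\ $\Gamma(n,p)$ fails \FX\ at densities
$d<(1+\beta)/3-C'\beta^2$, and has \FX\ at densities $d>(1+\beta)/3$.
\end{theorem}

For comparison, the criterion of \cite[Theorem B]{LS}, used in the same way as
ours, gives Theorem \ref{th:1} with $d_{2n}(X)^2$ in place of $d_{2n}(X)$.
A space of type $r$ and cotype $s$ has $d_k(X)=O(k^{1/r-1/s})$ (see \cite{TJ}).
So at density $d$ Theorem \ref{th:1} covers every uniformly convex space with
$1/r-1/s<3d-1$, which doubles the range obtained from \cite{LS}.

Theorem \ref{th:3} shows that the bound $\log n/n^2$ of \cite{ALS} fails
already for spaces of type $2-\eps$ and cotype $2+\eps$ for all $\eps>0$, and
that an arbitrarily small power of distortion can move the critical density
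away from $1/3$. We do not know whether the term $C'\beta^2$ can be removed,
nor whether $(1+\beta)/3$ is the right value for larger $\beta$.

Theorem \ref{th:1} rests on a version of \.Zuk's criterion which uses two
steps of the random walk on the link rather than one. We shall see in
Section \ref{sec4} that three steps do not suffice.

\section{Proof of Theorem \ref{th:1}}

Let $\Gamma=\langle S|R\rangle$ be a finite triangular presentation in which
every generator occurs in a relation. Its \emph{link} $L$ is the multigraph on
$S\cup S^{-1}$ with edges $\{a^{-1},b\}$, $\{b^{-1},c\}$, $\{c^{-1},a\}$ for
each $abc\in R$. It is the link of each vertex of the Cayley complex. Let $T$
be the Markov operator of the simple random walk on $L$. We write $L^2_0(L;X)$
for the space of $X$-valued functions on the vertices of $L$ with mean zero,
where both the mean and the norm refer to the probability measure proportional
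to the degrees.

\begin{theorem}\label{th:crit}
For every uniformly convex space $X$ there is $\eps>0$ such that if $T^2$ has
norm at most $\eps$ on $L^2_0(L;X)$, then $\Gamma$ has property \FX.
\end{theorem}

To derive Theorem \ref{th:1} from this criterion we need the following
estimate.

\begin{theorem}[{de Laat, de la Salle \cite[Section 7]{LS}}]\label{th:gap}
There is $B>0$ such that if $B\log n/n^2\le p=O(n^{-3/2})$, then a.a.s.\ the
link of $\Gamma(n,p)$ has no isolated vertices and $T$ has norm at most
$B(n^2p)^{-1/2}$ on $L^2_0(L;\mathbb R)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:1}]
Property \FX\ passes to quotients, so we may assume that $p$ equals the stated
bound. By John's theorem $d_{2n}(X)\le\sqrt{2n}$, so Theorem \ref{th:gap}
applies if $C\ge B$. A function on $L$ takes values in a subspace of dimension
at most $2n$, and scalar $L^2$ bounds remain valid for Hilbert-valued
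functions. Hence a.a.s., for all $j\ge1$,
\begin{equation}\label{eq:power}
\|T^j\|_{L^2_0(L;X)}\le d_{2n}(X)\,B^j(n^2p)^{-j/2}.
\end{equation}
For $j=2$ this is at most $B^2/C$, and we apply Theorem \ref{th:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
As in \cite{LS,O1}, we find the fixed point by repeated averaging. What is new
is the quantity which decreases.

A \emph{marked triangle} is a $2$-cell of the Cayley complex with an ordering
of its corners. Its first side goes from the first corner to the second, and
its second side from the second corner to the third. Choose $(v_0,v_1,v_2)$
uniformly among the marked triangles with $v_1=1$. Given the oriented edge
$e_i=(v_i,v_{i+1})$, $i\ge 1$, choose $(v_i,v_{i+1},v_{i+2})$ uniformly among
the marked triangles with first side $e_i$, and let $e_{i+1}$ be its second
side. Modulo $\Gamma$, the sequence $e_0,e_1,\dots$ is a stationary Markov
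chain. For $X$-valued random variables $\|\cdot\|$ denotes the $L^2$-norm.

Fix an affine isometric action of $\Gamma$ on $X$. If $\omega$ is an
$X$-valued function on oriented edges, equivariant for the linear part of the
action, put
$$\|\omega\|=\|\omega(e_0)\|,\qquad (Z\omega)(e_0)=\E[\omega(e_1)\mid e_0].$$
Then $\|Z\omega\|\le\|\omega\|$. Let $F(g)=g\cdot x$ be an orbit map. Put
$\nabla F(u,v)=F(v)-F(u)$ and $\mathcal E=\|\nabla F\|$. Let $AF(v)$ be the mean
of $F$ over the link of $v$; this is again an orbit map. Finally, let
$\Psi(e_0)=\E[F(v_2)\mid e_0]$, which does not depend on the orientation
of $e_0$. Since $Z\nabla F(e_0)=\Psi(e_0)-F(v_1)$, comparing the two
orientations gives
\begin{equation}\label{eq:comp}
\mathcal E/2\le\|Z\nabla F\|\le\mathcal E.
\end{equation}

In the link of $v_{i+1}$, the edges leading to $v_i$, $v_{i+2}$ and $v_{i+3}$
form two steps of the simple random walk. On this link the function
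$F-AF(v_{i+1})$ has mean zero and norm at most $2\mathcal E$. Thus
\begin{equation}\label{eq:two}
\big\|\E[F(v_{i+3})\mid e_i]-AF(v_{i+1})\big\|\le2\eps\mathcal E.
\end{equation}
We have $Z^3\nabla F(e_0)=\E[F(v_4)-F(v_3)\mid e_0]$, so \eqref{eq:two} for
$i=0,1$ yields
\begin{equation}\label{eq:three}
\|Z\nabla AF-Z^3\nabla F\|\le4\eps\mathcal E.
\end{equation}

Now let $U=Z\nabla F(e_1)=\Psi(e_1)-F(v_2)$ and
$W=\E[U\mid e_0]=Z^2\nabla F(e_0)$. By \eqref{eq:two}, the difference $U-W$
lies within $2\eps\mathcal E$ of
$$\Psi(e_0)+\Psi(e_1)-AF(v_1)-F(v_2).$$
Exchanging $v_0$ with $v_2$ preserves the law of the first triangle and the
sum of the first three terms. Therefore
$$\mathcal E=\|F(v_0)-F(v_2)\|\le2\|U-W\|+4\eps\mathcal E.$$
For $\eps\le1/8$ we get $\|U-W\|\ge\mathcal E/4\ge\|U\|/4$.

The space $L^2([0,1];X)$ is uniformly convex. Let $\eta>0$ be its modulus of
convexity at $1/4$. Since $\|W\|\le\|U\|$ and $W$ is a conditional expectation
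of $(U+W)/2$,
$$\|Z^3\nabla F\|\le\|W\|\le\|(U+W)/2\|\le(1-\eta)\|Z\nabla F\|.$$
Take $\eps=\eta/16$. Then \eqref{eq:comp} and \eqref{eq:three} give
$\|Z\nabla AF\|\le(1-\eta/2)\|Z\nabla F\|$. By \eqref{eq:comp},
$\|\nabla A^jF\|$ tends to zero geometrically. As
$\|AF(1)-F(1)\|\le\|\nabla F\|$, the points $A^jF(1)$ converge, and their
limit is fixed by every generator.
\end{proof}

\section{Proof of Theorem \ref{th:2}}

In this section the constants implied by $\lesssim$ and $O(\cdot)$ are
absolute, unless stated otherwise. A seminorm is \emph{Hilbertian} if its
square is a quadratic form. All we need to know about the random group is
contained in the next lemma.

\begin{lemma}\label{lem:main}
There are absolute constants $\beta_1,C>0$ such that if
$\Delta=C\max\{n^2p,\log n\}\le n^{\beta_1}$, then a.a.s.\ the following holds
for $\Gamma=\Gamma(n,p)$. The space $V$ of finitely supported real $1$-chains
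on some Cayley graph of $\Gamma$ carries a $\Gamma$-invariant norm $N$ and
Hilbertian seminorms $P_\Omega$, indexed by nonempty finite sets of vertices,
such that $P_{\gamma\Omega}(\gamma x)=P_\Omega(x)$ for $\gamma\in\Gamma$, and
\begin{itemize}
\item[(a)] $P_{\Omega'}\le P_\Omega\lesssim N$ whenever
$\Omega\subseteq\Omega'$;
\item[(b)] if $|\Omega|\le n/\Delta^C$, then there is a Hilbertian norm
$N_\Omega$ with
$$N_\Omega\le N\lesssim N_\Omega+\Delta P_\Omega;$$
\item[(c)] for every $m$ there is a path whose chain $x$ satisfies
$N(x+z)\ge\sqrt m$ for all cycles $z\in V$.
\end{itemize}
\end{lemma}

We first explain how the space $X$ is built from these data.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\beta_0\le\min\{\beta_1,1/4\}$; its value is fixed at the end. Suppose
that $\Gamma$ satisfies the conclusion of Lemma \ref{lem:main}, and that
$\Delta\le\phi(M)$, where $M=n/\Delta^C\ge1$. Let $2^m\le M<2^{m+1}$. Put
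$w_0=\phi(1)^2=1$ and $w_i=\phi(2^i)^2-\phi(2^{i-1})^2$ for $i\ge1$.
A \emph{tower} is a sequence $\Omega_0\subseteq\dots\subseteq\Omega_m$ of sets
of vertices with $1\le|\Omega_i|\le2^i$. It defines a norm $H$ by
$$H(x)^2=N(x)^2+\sum_{i=0}^mw_iP_{\Omega_i}(x)^2.$$
We have $\sum_iw_i=\phi(2^m)^2\gtrsim\Delta^2$. So by (a) and (b), replacing
$N$ by $N_{\Omega_m}$ changes $H$ by a bounded factor, and makes it Hilbertian.

Given $s=2^j$ towers $(\Omega^l_i)$ with norms $H^l$, form the tower with
$\Omega_i=\Omega^1_0$ for $i<j$ and $\Omega_i=\bigcup_l\Omega^l_{i-j}$ for
$j\le i\le m$. Its norm satisfies $H\lesssim\phi(s)H^l$ for each $l$. Indeed,
the terms with $i<j$ contribute $O(\phi(s)^2N^2)$. For the others we use
$P_{\Omega_i}\le P_{\Omega^l_{i-j}}$ and sum by parts, noting that
$P_{\Omega^l_i}$ decreases with $i$ and
$$\sum_{i\le r+j}w_i=\phi(2^{r+j})^2\le\phi(s)^2\sum_{i\le r}w_i.$$
Let $q(x)$ be the infimum of $H(x)$ over all towers. Then $q$ is
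$\Gamma$-invariant, $q\ge N$, and we have shown the following.
\begin{quote}
$(*)$ For any vectors $x_1,\dots,x_s$ there is a Hilbertian norm
$|\cdot|\ge q$ with $|x_l|\lesssim\phi(s)q(x_l)$ for all $l$.
\end{quote}

Next we check that $q$ is equivalent to a norm, following Kalton's observation
\cite{Ka} that nontrivial type forces local convexity. By $(*)$ with $s=2$,
$q$ is a quasi-norm with an absolute constant. The Aoki--Rolewicz theorem
gives an absolute $r\in(0,1]$ with $q(\sum z_j)^r\lesssim\sum q(z_j)^r$. Let
$x=\E\xi$, where $\xi$ takes finitely many values in $\{q\le1\}$, and let
$\bar\xi_j$ be the average of the first $2^j$ terms of a sequence of
independent copies of $\xi$. By symmetrization and $(*)$,
$$\E\,q(\bar\xi_{j+1}-\bar\xi_j)^2\lesssim\phi(2^{j+1})^22^{-j}\lesssim2^{-j/2}.$$
Since $\bar\xi_j\to x$ almost surely in a finite-dimensional space, we get
$q(x)\lesssim1$. So the gauge of the convex hull of $\{q\le1\}$ is an
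invariant norm equivalent to $q$, with absolute constants.

Let $X_\Gamma$ be the quotient of $V$, with this norm, by the closure of the
space of cycles. Sending $\gamma\in\Gamma$ to the class of a path from $1$ to
$\gamma$ defines a cocycle, which is unbounded by (c). Let $X$ be the
completed $\ell_2$-sum of the spaces $X_\Gamma$, over all $n$, $\Delta$ and
presentations as above. Each of these groups acts on $X$ by affine isometries
with unbounded orbits, through its own summand.

Property $(*)$ passes to quotients and $\ell_2$-sums, so it holds for the norm
of a dense subspace of $X$. Let $E$ be a $k$-dimensional subspace of it, and
let $\mu$ be a probability measure on a fixed finite $1/2$-net of the unit
ball of $E$. A theorem of Batson, Spielman and Srivastava \cite{BSS} states
that for any $u_i\in\mathbb R^{k+1}$ there are $c_i\ge0$, at most $4(k+1)$ of
them nonzero, with
$$\sum u_iu_i^{\top}\le\sum c_iu_iu_i^{\top}\le9\sum u_iu_i^{\top}.$$
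Apply it to the vectors $\sqrt{\mu(x)}\,(x,1)$. We obtain a measure $\mu'$ of
mass at most $9$, supported on $O(k)$ points of the net, with
$\int Q\,d\mu\le\int Q\,d\mu'$ for all quadratic forms $Q\ge0$ on $E$. By
$(*)$, some form $Q\ge\|\cdot\|^2$ has $\int Q\,d\mu\lesssim\phi(k)^2$. By the
minimax theorem, some form $Q\ge\|\cdot\|^2$ is $O(\phi(k)^2)$ on the whole
net, hence on the unit ball. Thus $d_k(X)\le C_1\phi(k)\le C_1k^{\beta_0}$,
where $C_1$ does not depend on $\beta_0$.

If $X$ were not superreflexive, then by James's theorem (see \cite{Pi}) for
every $k$ there would be $x_1,\dots,x_k\in X$ and $f_1,\dots,f_k\in X^*$, of
norm at most one, with $f_i(x_j)=1/2$ for $i\le j$ and $f_i(x_j)=0$ otherwise.
Factoring this triangular matrix through a Hilbert space costs order $\log k$
\cite{KP}, so $d_k(X)\ge c_1\log k$ with an absolute $c_1>0$. Fix $k$ with
$c_1\log k>2C_1$, and take $\beta_0$ so small that $k^{\beta_0}\le2$. Then $X$
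is superreflexive. By \cite[Proposition 2.3]{BFGM} it has an equivalent
uniformly convex norm invariant under all linear isometries. This renorming
changes $d_k(X)$ by a factor independent of $k$.
\end{proof}

The rest of the section is devoted to Lemma \ref{lem:main}. We begin by giving
$\Gamma$ a negatively curved model with links of large girth. We refer to
\cite{BH} for CAT($-1$) complexes.

Consider the hyperbolic triangle with angles $2\pi/3,\theta,\theta$. Its base
has length $\ell$ with $\cosh\ell=(\cos^2\theta-1/2)/\sin^2\theta$, so
$e^{-\ell}\sim\theta^2$ as $\theta\to0$. Fix $\theta$ such that
$4e^{-\ell}\le5\theta^2$ and $\rho=\pi/\theta\ge30$, and put
$g=\lceil2\rho\rceil$. A \emph{cell} is the cone, built of such triangles,
over a complete graph with between $3$ and $g+1$ vertices. It is \emph{large}
if it has more than three vertices. The words \emph{vertex} and \emph{edge}
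never refer to the apex of a cell or to the segments leaving it.

In a complex made of edges and cells, the link of a vertex $w$ is a bipartite
graph. Its \emph{nodes} are the edges and the cells at $w$, and we call its
edges \emph{arcs}. We measure links in units of $\theta$, so each arc has
length one. A \emph{gallery} of length $m\ge0$ is a sequence
$e_0,t_1,e_1,\dots,t_m,e_m$ in which $t_i\ne t_{i+1}$ are cells and
$e_{i-1}\ne e_i$ are edges of $t_i$ with a common vertex $w_i$, called the
$i$th \emph{pivot}.

\begin{lemma}\label{lem:complex}
There are absolute constants $\beta_1,C_2>0$ such that for every large
constant $C$ the following holds. If
$\Delta=C\max\{n^2p,\log n\}\le n^{\beta_1}$, then a.a.s.\ $\Gamma(n,p)$ acts
freely, and transitively on vertices, on a \textup{CAT($-1$)} complex made of
edges and cells in which
\begin{itemize}
\item[(i)] each link has at least $n$ nodes which are edges, maximum degree at
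most $\Delta$, and girth greater than $3\rho$;
\item[(ii)] among ten consecutive cells of a gallery at most one is large;
\item[(iii)] each nonempty subgraph of a link with at most $n/\Delta^{C_2}$
nodes contains a node of degree at most one, or a path of $20$ nodes of
degree two.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be the bipartite multigraph joining each relation to its three
generators. The expected number of its subgraphs with $a$ generators, $b$
relations and $h$ arcs, where $s=a+b$, is at most
$$\frac{n^a}{a!\,b!}\,(64p)^b\,a^h\,n^{3b-h}\le(O(\Delta))^s(s/n)^{h-s}.$$
Fix $K$ large and $\eta>0$ small in terms of $g$. If $\beta_1<1/K$, then
summing this bound shows that a.a.s.
\begin{itemize}
\item[(I1)] no connected subgraph of $I$ with at most $K$ nodes contains two
cycles;
\item[(I2)] each subgraph of $I$ with $s\le n/\Delta^{2/\eta}$ nodes has at most
$(1+\eta)s$ arcs.
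\end{itemize}
By Chernoff's inequality, a.a.s.\ all degrees in $I$ are at most $\Delta/2$.

A cycle of length $j\le g$ in the link $L$ of the presentation projects to a
closed non-backtracking walk in $I$. By (I1) this walk runs round a cycle. It
does so once, since that cycle determines the corners which are used. So we
have a \emph{wheel} of $j\ge2$ different triangles around a vertex. By (I1),
its $2j$ edges carry different generators, and different wheels are far apart
in $I$.

We modify the presentation complex. In a wheel with $j=2$ we identify the two
triangles, and so the two outer generators. We replace a wheel with $j\ge3$ by
a cell on its $j+1$ vertices, adding the diagonals as new generators. Every
remaining triangle becomes a cell. None of this changes the fundamental group.

Let $I'$ be the incidence graph of the new generators and cells. A short cycle
of $I'$ near a modified cell would give a small connected subgraph of $I$ with
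two cycles. A cycle of length at most $2g$ in the new link projects to a
closed non-backtracking walk in $I'$. It therefore avoids the modified places
and comes from a wheel which was not modified, a contradiction. Hence the
girth exceeds $2g>3\rho$. The links of the apices have girth $2\pi$, so the
universal cover is CAT($-1$). The remaining claims in (i) are clear. Galleries
project to non-backtracking walks in $I'$, so (ii) follows from (I1) as well.

Suppose that a subgraph with $s$ nodes violates (iii). Suppressing its nodes of
degree two, we see that its \emph{excess} (arcs minus nodes) is at least
$s/60$. Its projection to $I'$ is locally injective and at most
$(g+1)$-to-one. So the image has minimum degree at least two, and excess at
least $s/(60(g+1))$. Restoring the whole of each wheel which the image meets
gives a subgraph of $I$ with at most $3gs$ nodes and no smaller excess. This
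contradicts (I2) if $C_2=2/\eta+1$.
\end{proof}

Fix a complex as in Lemma \ref{lem:complex}. A \emph{flag} is a pair
$\nu=(e,w)$, where $w$ is an end of the edge $e$; the other flag on $e$ is
denoted by $\bar\nu$. For a vertex $y\ne w$, let $a_y(\nu)\in[0,\rho]$ be the
angle at $w$ between $e$ and the geodesic $[w,y]$, divided by $\theta$. This
is the distance in the link from $e$ to the direction of $y$, truncated at
$\rho$. Put $a_w(e,w)=\rho$.

A geodesic cannot leave an edge tangentially at an interior point, so
$a_y(\nu)=0$ if and only if $a_y(\bar\nu)=\rho$. In the hyperbolic plane, the
angles $\alpha,\alpha'$ of a triangle at the ends of a side of length $\ell$
satisfy $\tan(\alpha/2)\tan(\alpha'/2)\le e^{-\ell}$. By comparison,
\begin{equation}\label{eq:angle}
a_y(\nu)\,a_y(\bar\nu)\le5.
\end{equation}

Suppose that $0<a_y(e,w)<\rho$. The geodesic from an interior point of $e$ to
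$y$ is then not tangent to $e$, so it leaves $e$ through a cell $t$. By
continuity $t$ does not depend on the point. Letting the point tend to either
end of $e$, we see that at both ends the link geodesic from $e$ to the
direction of $y$ starts towards $t$. We say that $e$ \emph{points to} $t$.
A \emph{$y$-gallery} is a gallery in which $e_{i-1}$ points to $t_i$ for
all $i$.

\begin{lemma}\label{lem:count}
For any $y$ and $e_0$ there are $O(2^{m/10})$ $y$-galleries of length $m$
starting at $e_0$.
\end{lemma}

\begin{proof}
The edge $e_{i-1}$ determines $t_i$. For $i<m$, the edge $e_i$ points to a cell
other than $t_i$. Two edges of $t_i$ with this property cannot share a vertex,
since in the link of that vertex balls of radius $\rho+2$ are trees. As $e_i$
meets $e_{i-1}$, there is at most one choice for $e_i$, or two if $t_i$ is
large. Now use (ii).
\end{proof}

We turn to linear functionals on the space $V$ of $1$-chains. For $x\in V$ let
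$x(e,w)$ be the coefficient of $e$ oriented away from $w$, so that
$x(\bar\nu)=-x(\nu)$. The idea is to let $x$ flow along galleries with
exponential decay, in such a way that the flow of a cycle cancels. Decaying
flows of a different kind underlie the work of Mineyev \cite{Mi} and Yu
\cite{Yu}, and the Hilbertian norms below are in the spirit of those of Pytlik
and Szwarc \cite{PS} on trees.

Let $i\in\{1,2\}$, let $\nu=(e,w)$ be a flag and let $t$ be a cell containing
$e$. We define functionals $G_i(\nu,t)$ and $J_i(\nu,t)$ by
\begin{equation}\label{eq:rec}
\begin{gathered}
G_i(\nu,t)=\frac i2\,x(\nu)+\sum_{t'\ne t}J_i(\nu,t'),\\
J_1(\nu,t)=-\frac12\sum_{\nu'}G_2(\overline{\nu'},t),\qquad
J_2(\nu,t)=J_1(\nu,t)+\sum_{\nu'}G_1(\nu',t).
\end{gathered}
\end{equation}
Here $t'$ runs over the cells containing $e$, and $\nu'$ over the flags
$(e',w)$ of $t$ with $e'\ne e$. In $G_i$ we also allow $t=\emptyset$, and we
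put $J_i(\nu,\emptyset)=0$. Note that for any $t,\tau$,
\begin{equation}\label{eq:swap}
G_i(\nu,t)=G_i(\nu,\tau)+J_i(\nu,\tau)-J_i(\nu,t).
\end{equation}

The functionals are the series obtained by iterating \eqref{eq:rec}. To
describe them, call a gallery a \emph{strip} if no three consecutive pivots are
equal. A strip of length $m\ge1$ \emph{ends at} $J_2((e_m,w_m),t_m)$. It also
ends at $J_1((e_m,w_m),t_m)$ if $m=1$ or $w_{m-1}\ne w_m$. A strip ends at
$G_i(\nu,t)$ if it ends at some $J_i(\nu,t')$ with $t'\ne t$, or if it has
length zero and consists of the edge of $\nu$. The series for a functional $f$
has one term for each strip ending at $f$. This term is a multiple of
$x(e_0)$, with coefficient $O(2^{-m/2})$, since each change of pivot costs a
factor $1/2$. Convergence will follow from the next lemma.

For a flag $\nu$ and $\tau$ a cell or $\emptyset$, put
$$\cF(\nu,\tau)=\{G_i(\nu,\tau),\ J_i(\nu,t):\ i=1,2,\ t\ne\tau\}.$$
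Call $\nu=(e,w)$ \emph{$y$-near} if $a_y(\nu)\le12$. For such a flag let
$\tau_y(\nu)$ be the cell to which $e$ points if $a_y(\nu)\ge1$, and
$\emptyset$ otherwise. Let $\cS_y$ be the union of the families
$\cF(\nu,\tau_y(\nu))$ over all $y$-near flags.

\begin{lemma}\label{lem:near}
Every strip which ends at a member of $\cS_y$ is a $y$-gallery.
\end{lemma}

\begin{proof}
Suppose that $a_y(e_i,w_i)\le14$ and that the link geodesic from $e_i$ to the
direction of $y$ does not contain the node $t_i$. By the bound on the girth,
$e_{i-1}$ points to $t_i$ and
$$1<a_y(e_{i-1},w_i)\le a_y(e_i,w_i)+2.$$
The assumption holds for $i=m$, with the bound $12$. It passes from $i$ to
$i-1$. Indeed, $e_{i-1}$ points to $t_i\ne t_{i-1}$. If the pivot changes,
then $a_y(e_{i-1},w_{i-1})<5$ by \eqref{eq:angle}. Otherwise the bound grows by
two, and this does not happen twice in a row.
\end{proof}

A strip ending at a functional with flag $\nu=(e,w)$ also ends at
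$G_2(\nu,\emptyset)$, which belongs to $\cS_y$ for $y$ the other end of $e$. By
Lemmas \ref{lem:count} and \ref{lem:near}, all our series converge absolutely,
and $|f(x)|\lesssim\|x\|_1$ for each of our functionals $f$.

\begin{lemma}\label{lem:cycles}
The functionals $G_i(\nu,\emptyset)$ vanish on cycles.
\end{lemma}

\begin{proof}
The complex is simply connected, so we may assume that the cycle $x$ is
supported in one cell $t$. For each vertex $w$ of $t$ the numbers $x(e,w)$ sum
to zero. It follows that \eqref{eq:rec} is satisfied if we put
$G_i(\nu,t)=ix(\nu)/2$ and $J_i(\nu,t)=-ix(\nu)/2$ for the flags of $t$, and
give all other functionals the value zero. This solution agrees with the
series: after $m$ iterations the remainder involves only strips of length $m$
starting in $t$, so it is $O(2^{m/10-m/2})$.
\end{proof}

For an edge $e$ and a functional $f$, let $\kappa(e,f)$ be the sum of
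$2^{-m/4}$ over all strips which start at $e$ and end at $f$, where $m$ is the
length of the strip. A family $\cS$ of functionals is \emph{thin} if
$$\sum_{f\in\cS}\kappa(e,f)\le C_3\quad\text{for every edge }e.$$
By Lemmas \ref{lem:count} and \ref{lem:near} this sum is $O(1)$ for $\cS_y$.
The absolute constant $C_3$ is chosen so large that the families $\cS_y$ and
the family $\cS$ constructed below are thin. We define
\begin{align*}
N(x)^2&=\|x\|_2^2+\sup_{\cS\text{ thin}}\ \sum_{f\in\cS}f(x)^2,\\
P_\Omega(x)^2&=\sum_{\nu:\ a_y(\nu)<1\ \forall y\in\Omega}
\Big(x(\nu)^2+\sum_{f\in\cF(\nu,\emptyset)}f(x)^2\Big).
\end{align*}
The norm $N$ is finite, because $\sum_{f\in\cS}|f(x)|\lesssim\|x\|_1$ for a thin
family $\cS$.

The last ingredient is an orientation of small subgraphs of links. The peeling
procedure which gives it is standard for sparse random graphs; compare
\cite{ABLT}.

\begin{lemma}\label{lem:pointer}
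Let $Y$ be a subgraph of a link with at most $n/\Delta^{C_2}$ nodes. One can
assign to each node $u$ of $Y$ a neighbour $\sigma(u)$, or $\emptyset$, so that
the following holds. From any node of $Y$ there start only $O(1)$ paths in $Y$
of length at most four whose last node $u$ is not entered from $\sigma(u)$.
\end{lemma}

\begin{proof}
Using (iii), repeatedly delete a node of degree at most one, or a path of $20$
nodes of degree two. In the first case let $\sigma$ be the remaining
neighbour, if there is one. In the second case call the middle arc of the path
a \emph{cut}, and let $\sigma$ lead away from it along both halves. Every arc
of $Y$ is then a cut or has the form $\{u,\sigma(u)\}$.

A deleted node never lies on a path of length at most eight between nodes which
remain. Hence different cuts are at distance greater than eight, and at most
one cut lies within distance four of a given node. Consider a path as in the
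statement. Reading it backwards, we see that it follows $\sigma$ from its
first node on or, if it crosses a cut, from that cut on. By the bound on the
girth, the part before the cut is determined as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Take $C\ge C_2+18$ as in Lemma \ref{lem:complex}. The invariance of $N$ and
$P_\Omega$ is clear. So is (a), since the functionals in $P_\Omega$ belong to
$\cS_y$ for each $y\in\Omega$.

We prove (c). If $\beta_1$ is small, a ball of radius $\rho$ in a link has
fewer than $n$ nodes. So there is an edge path $v_0,\dots,v_m=y$ with all
angles equal to $\pi$, and it is a geodesic. Let $x$ be its chain. The flags
$\nu_j=(v_{j-1}v_j,v_{j-1})$ have $a_y(\nu_j)=0$, so
$G_2(\nu_j,\emptyset)\in\cS_y$. No edge of the path points to a cell, so by
Lemma \ref{lem:near} each of these $m$ functionals takes the value $1$ on $x$.
Now (c) follows from Lemma \ref{lem:cycles}.

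It remains to prove (b). Fix $\Omega$ and a vertex $o\in\Omega$. For a vertex
$w$ let $Z_w$ be the set of edges $e$ at $w$ with $a_y(e,w)\le12$ for some
$y\in\Omega$. The $4$-neighbourhood of $Z_w$ in the link has at most
$|\Omega|\Delta^{18}$ nodes. Apply Lemma \ref{lem:pointer} to the subgraph
which it spans, obtaining $\sigma_w$. Call a flag $\nu=(e,w)$ \emph{selected}
if $e\in Z_w$ and $a_o(\nu)>10$, and write $\sigma(\nu)=\sigma_w(e)$. Put
$$\cS=\cS_o\cup\bigcup_{\nu\text{ selected}}\cF(\nu,\sigma(\nu)),\qquad
N_\Omega(x)^2=\|x\|_2^2+\sum_{f\in\cS}f(x)^2.$$

To see that $\cS$ is thin, take a strip ending at a member of
$\cF(\nu,\sigma(\nu))$, where $\nu=(e,w)$ is selected. Its final steps with
pivot $w$ form a path of length at most four in the link, from some edge $e'$
to $e$, which does not enter $e$ from $\sigma(\nu)$. Given $\nu'=(e',w)$, there
are $O(1)$ choices for this path and for the functional. Moreover
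$a_o(\nu')>6$, so $a_o(\overline{\nu'})<1$ by \eqref{eq:angle}. Hence the
initial part of the strip ends at $G_2(\overline{\nu'},\emptyset)\in\cS_o$, and
Lemmas \ref{lem:count} and \ref{lem:near} apply to it. Thus $\cS$ is thin, and
$N_\Omega\le N$.

Fix $x\in V$. For an edge $e$, let $h(e)^2$ be the sum of those terms of
$N_\Omega(x)^2+\Delta^2P_\Omega(x)^2$ which belong to $e$ or to its two flags.
Put $U(f)=\sum_e\kappa(e,f)h(e)^2$. We claim that each of our functionals
satisfies
\begin{equation}\label{eq:claim}
f(x)^2\lesssim U(f).
\end{equation}
Summing \eqref{eq:claim} over a thin family gives
$N(x)^2\lesssim\sum_eh(e)^2$, which is (b).

By \eqref{eq:rec}, each $J_i(\nu,t)$ is a combination of $O(1)$ functionals
$f'$ of type $G$, and $U(f')\lesssim U(J_i(\nu,t))$. So it is enough to prove
\eqref{eq:claim} for $f=G_i(\nu,t)$, $\nu=(e,w)$. By \eqref{eq:swap} with
$\tau=\emptyset$,
\begin{align}
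|G_i(\nu,t)|&\lesssim h(e)&&\text{if }a_o(\nu)<1,\label{eq:light}\\
|x(\nu)|+|G_i(\nu,t)|&\lesssim h(e)/\Delta&&\text{if }a_y(\nu)<1
\text{ for all }y\in\Omega.\label{eq:heavy}
\end{align}
We distinguish three cases.

\emph{Case 1: $e\notin Z_w$.} Expand $f$ by \eqref{eq:rec} until the pivot
changes. We obtain $O(\Delta^2)$ terms $x(\nu')$ and
$G_2(\overline{\nu'},t')$ with bounded coefficients, where $\nu'=(e',w)$ and
$e'$ is within distance four of $e$ in the link. Each $e'$ occurs $O(1)$ times
and has $\kappa(e',f)\gtrsim1$. For every $y\in\Omega$ we have $a_y(\nu')>8$,
so $a_y(\overline{\nu'})<1$. By \eqref{eq:heavy} each term is
$O(h(e')/\Delta)$, and the Cauchy--Schwarz inequality gives \eqref{eq:claim}.

\emph{Case 2: $e\in Z_w$, and either $i=1$ and $a_o(\nu)>10$, or $i=2$ and
$a_o(\nu)>12$.} The flag $\nu$ is selected. Use \eqref{eq:swap} with
$\tau=\sigma(\nu)$. If $\tau\in\{t,\emptyset\}$, then $|f(x)|\lesssim h(e)$.
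Otherwise $f=J_i(\nu,\tau)+O(h(e))$, and $U(J_i(\nu,\tau))\le U(f)$. For $i=1$,
the functional $J_1(\nu,\tau)$ consists of $O(1)$ terms to which
\eqref{eq:light} applies, by \eqref{eq:angle}. For $i=2$ there are in addition
$O(1)$ terms $G_1(\nu',\tau)$ with $a_o(\nu')>10$. These are covered by Case 1
or by what we have just proved for $i=1$.

\emph{Case 3: $\nu$ is $o$-near.} Use \eqref{eq:swap} with $\tau=\tau_o(\nu)$.
Up to members of $\cS_o$ with flag $\nu$, which are $O(h(e))$, we are left with
$J_i(\nu,\tau)$, and only if $\tau\notin\{t,\emptyset\}$. Expand this term by
\eqref{eq:rec}, and repeat the procedure for each resulting functional of type
$G$ whose flag is $o$-near. The others are covered by Cases 1 and 2.

The edges and cells visited on the way to a functional $f'$ reached after $m$
expansions form an $o$-gallery of length $m$ starting at $e$. Each gallery
leads to $O(1)$ such functionals, so by Lemma \ref{lem:count} there are
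$O(2^{m/10})$ of them. Their coefficients are $O(2^{-m/2})$. Any strip ending
at $f'$ extends along the reversed gallery to a strip ending at $f$, so
$U(f')\le2^{m/4}U(f)$. The part of $f'$ which is not expanded further is
$O(\sqrt{U(f')})$. The terms still to be expanded after $m$ steps sum to
$O(2^{m/10-m/2}\|x\|_1)$, which tends to zero. Therefore
$$|f(x)|\lesssim\sum_{m\ge0}2^{m/10}\,2^{-m/2}\,2^{m/8}\sqrt{U(f)}
\lesssim\sqrt{U(f)}.$$
This proves \eqref{eq:claim}, and with it the lemma.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec4}

In both parts the fixed point property follows from Theorem \ref{th:1}, so we
only have to choose $\phi$ in Theorem \ref{th:2}. Let $\beta_0$, $C$ and
$\Delta$ be as in that theorem.

For (i) take $\phi(t)=(1+(\beta_0/a)\log t)^a$. This function is
submultiplicative and at most $t^{\beta_0}$. If $p\le c\log^an/n^2$ with $c$
small, then for large $n$
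$$\Delta\le Cc\log^an\le\phi(\sqrt n)\le\phi(n/\Delta^C).$$

For (ii) take $\phi(t)=t^\beta$. At density $d$ we have
$\Delta=n^{\delta+o(1)}$, where $\delta=\max\{3d-1,0\}$. The conditions of
Theorem \ref{th:2} hold for large $n$ as soon as $\delta<\beta/(1+C\beta)$.
Since $\beta/(1+C\beta)\ge\beta-C\beta^2$, we may take $C'=C/3$. \qed

\medskip

Finally, Theorem \ref{th:crit} becomes false if $T^2$ is replaced by $T^3$.
Take $X$ from Theorem \ref{th:3}(i) and $p=c\log^an/n^2$. By \eqref{eq:power},
a.a.s.\ the norm of $T^3$ on $L^2_0(L;X)$ is $O(\log^{-a/2}n)$, and yet
$\Gamma(n,p)$ does not have property \FX.

\end{document}
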